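\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\I}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{A threshold for lattice points in very thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conjectured Gaussian law for the number of lattice points in a thin annulus does not hold throughout the mesoscopic range. For annuli of radius about $T$, the standard deviation ceases to be the scale of the fluctuations precisely when the area drops below $(\log T)^{4\log 2-1+o(1)}$. We find the width of the transition, and show that in a range below it no normalization gives a Gaussian limit.
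\end{abstract}
\maketitle

\section{Introduction}

Write $r(n)$ for the number of representations of $n$ as a sum of two squares, so that $N(t)=\sum_{n\le t^2}r(n)$ counts the points of $\Z^2$ within distance $t$ of the origin. Heath-Brown \cite{HB} proved that $(N(t)-\pi t^2)/\sqrt t$ has a limiting distribution. For an annulus of width $\rho$ the corresponding quantity is
\[
S(t,\rho)=\frac{N(t+\rho)-N(t)-\pi(2t\rho+\rho^2)}{\sqrt t}.
\]
We take $t$ uniformly distributed in $[T,2T]$, let $\rho=\rho(T)$, and denote the average over $t$ by $\av{\cdot}$.

Bleher and Lebowitz \cite{BL1,BL2} studied the mesoscopic regime $\rho\to0$, $\rho T\to\infty$, where the variance of $S$ is asymptotically
\[
\sigma^2=16\rho\log\frac1\rho .
\]
Their conjecture, as recorded by Hughes and Rudnick \cite{HR}, is that $S/\sigma$ tends to a standard Gaussian in this regime. The position is as follows.
\begin{itemize}
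\item For $\rho=T^{-o(1)}$ the conjecture is the main theorem of \cite{HR}. There are analogues, in the corresponding range, for generic lattices \cite{Wig}, for the divisor function \cite{LY} and, conditionally, for coefficients of general $L$-functions \cite{Leu}.
\item For $\rho\ge T^{-1/7+\eta}$ with $\eta>0$, the fourth moment computed in \cite{HR} implies that every limit law of $S/\sigma$ has variance $1$.
\item For $\rho T=o(\log T)$ the conjecture cannot be taken literally, because the mean of the count is then negligible compared with its standard deviation. This obstruction disappears once $\rho T/\log T\to\infty$.
\end{itemize}

We show that the conjecture fails well beyond this trivial range, and we determine where the normalization by $\sigma$ breaks down. A \emph{limit law} means a weak limit along some sequence $T\to\infty$, and $\Phi$ is the standard normal distribution function. Put
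\[
\kappa=4\log2-1=1.7725\ldots,
\]
and define $\beta_T$ by
\begin{equation}\label{eq:beta}
\rho T=(\log T)^{\kappa}\,4^{\,\beta_T\sqrt{2\log\log T}} .
\end{equation}

\begin{thm}\label{thm:main}
Fix $\eta>0$. Suppose that $\rho T\to\infty$, $\rho\le T^{-1/2-\eta}$ and $\beta_T\to\beta\in[-\infty,\infty]$. Then $\av{S^2}\sim\sigma^2$, but every limit law of $S/\sigma$ has mean zero and a variance $v$ satisfying
\[
c\,\Phi(\beta)\le v\le\Phi(\beta),
\]
where $c>0$ depends only on $\eta$.
\end{thm}

So the conclusion of the theorem of Hughes and Rudnick is false whenever $\beta<\infty$. In the range of Theorem~\ref{thm:main}, $S/\sigma$ tends to zero in probability if and only if $\beta_T\to-\infty$. For instance it does so if $\rho T=(\log T)^{1.77}$, and does not if $(\log T)^{1.78}\le\rho T\le T^{1/2-\eta}$. Below the threshold the Gaussian law cannot be restored by changing the normalization.

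\begin{thm}\label{thm:tails}
Let $\rho T=(\log T)^{\alpha+o(1)}$ with $1\le\alpha<\kappa$, and define $s\in[1/\log2,2)$ by $\alpha=1+2^{s-1}(s\log2-1)$. There is a scale
\[
B=(\log T)^{2^{s-1}\log2+o(1)}
\]
such that the laws of $\sqrt T\,S/B$ are tight, and each limit law has finite absolute moments of every order $0<p<s$ and infinite absolute moments of every order $p>s$. Consequently no centering and scaling of $S$ converges to a standard Gaussian along any sequence $T\to\infty$.
\end{thm}

\begin{remark}
It is natural to replace the conjecture by the statement that $S/\sigma$ tends to a Gaussian of variance $\Phi(\beta)$. We prove this for $\beta=-\infty$, and otherwise only the bounds of Theorem~\ref{thm:main}. In particular the Gaussian law for $\rho=T^{-\delta}$, with $0<\delta<1$ fixed, remains open.
\end{remark}

The reason for the threshold is the classical fact that $\sum_{n\le T^2}r(n)^2$ is carried by integers with about $2\log\log T$ prime factors. The relevant integers have density $(\log T)^{-\kappa+o(1)}$, and a thinner annulus usually misses them. For random multiplicative functions, restrictions on the number of prime factors play a related role in \cite{SX}, and a normalization different from the standard deviation is found in \cite{HSX}.

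The argument runs as follows. In Section~\ref{sec:smooth} we replace a sharp cutoff on the number of prime factors by a short divisor sum $\psi$. The weight $r\psi$ is in the spirit of Hooley's damping of $r$ in \cite{Hoo}; see also \cite{McG}. In \S\ref{sec:var} we compute the variance of the count with this weight, which leads to the upper bounds. In \S\ref{sec:high} we construct a test function which correlates with the count and whose fourth moment can be estimated. This leads to the lower bounds through H\"older's inequality, as in \cite{RS}. The theorems are deduced in Section~\ref{sec:unsmooth}.

\section{Smoothing}\label{sec:smooth}

Throughout,
\[
x=T^2,\qquad H=\rho T\to\infty,\qquad H\le T^{1/2-\eta},\qquad \lambda=\log\log T .
\]
We write $e(u)=e^{2\pi iu}$, $\chi$ for the non-principal character modulo $4$, $\tau$ for the divisor function and $c_q$ for the Ramanujan sum, so that $|c_q(n)|\le(q,n)$. The letter $C$ denotes absolute constants. Implied constants may depend on $\eta$.

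Put $n=\lfloor t^2\rfloor$ and
\[
\ell(n)=\lfloor2\rho\sqrt n\rfloor\in[H,4H],\qquad F(n)=\sum_{1\le h\le\ell(n)}\bigl(r(n+h)-\pi\bigr).
\]
Then $|\sqrt t\,S-F(n)|\le r(n+\ell(n)+1)+r(n+\ell(n)+2)+2\pi$. The map $n\mapsto n+\ell(n)$ is injective, so Ramanujan's formula $\sum_{n\le X}r(n)^2\sim4X\log X$ gives
\begin{equation}\label{eq:disc}
\av{(\sqrt t\,S-F)^2}\ll\log T .
\end{equation}
By partial summation, for any function $f$ and $0\le c\le1$,
\begin{equation}\label{eq:ps}
\av{t^{-c}f(n)}\ll \frac{T^{-c}}x\max_J\Bigl|\sum_{n\in J}f(n)\Bigr|,
\end{equation}
where $J$ runs over subintervals of $[x-1,4x]$.

Let
\[
\epsilon=\min(\eta/10,1/100),\qquad D=x^\epsilon,\qquad y=D^{1/U},
\]
where $U\ge1$ is an absolute constant to be chosen in Lemma~\ref{lem:f}. Let $\Pi$ be the product of the odd primes up to $y$, and $\Pi_1$ the product of those congruent to $1$ modulo $4$. We write $\omega(n)$ for the number of prime factors of $(n,\Pi_1)$.

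Fix a smooth function $W$ supported in $[-1,1]$, with $0\le W\le1$ and $W(0)=1$. A function $u$ depending only on $(n,\Pi)$ has a unique expansion $u(n)=\sum_{d\mid(n,\Pi)}w_d$. Its smoothed version is
\[
\widetilde u(n)=\sum_{d\mid(n,\Pi)}w_d\,W\Bigl(\frac{\log d}{\log D}\Bigr).
\]
Only $d\le D$ occur here, and $\widetilde1=1$. As in \cite[Appendix D]{GT}, we expand $W$ in a Fourier integral. With $\zeta_d=e(\xi\log d/\log D)$, M\"obius inversion gives
\begin{equation}\label{eq:fourier}
\widetilde u=\int\widehat W(\xi)\,u_\xi\dd\xi,\qquad
u_\xi(n)=\sum_{dd'=(n,\Pi)}u(d)\,\zeta_d\prod_{p\mid d'}(1-\zeta_p).
\end{equation}
Here $\int\widehat W=1$ and $|1-\zeta_p|\le\delta_p:=\min(2,2\pi|\xi|\log p/\log D)$. Mertens' estimates, with the sum split at $y^{U/|\xi|}$ if $|\xi|>U$, show that
\[
\Delta=\Delta(\xi):=\sum_{p\le y}\frac{\delta_p}p\le C\log\Bigl(1+\frac{|\xi|}U\Bigr).
\]
Thus for each fixed $A$, with constants depending only on $A$ and $W$,
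\begin{equation}\label{eq:Delta}
\int|\widehat W|\,e^{A\Delta}\dd\xi\ll1,\qquad \int|\widehat W|\,(e^{A\Delta}-1)\dd\xi\ll\frac1U .
\end{equation}

We compare $\omega(n)$ with a Poisson variable $\nu$ of mean $\lambda$. For $K\ge1$ set
\[
m(K)=\E\min(2^\nu,K),\qquad\text{so that}\qquad 1\le m(K)\le e^\lambda=\log T .
\]
Call a positive sequence $\phi(k)$, $k\ge0$, \emph{tame} if $\frac14\le\phi(k+1)/\phi(k)\le4$. For a power series $P=\sum P_kz^k$ with non-negative coefficients, put $\phi[P]=\sum\phi(k)P_k$. This is increasing for the coefficientwise order $\preceq$. For tame $\phi$, any two such series $P,R$, and $c>0$,
\begin{equation}\label{eq:tame}
\phi[PR]\le R(4)\,\phi[P],\qquad \phi[e^{c\lambda z}]=e^\lambda\,\E\bigl(c^\nu\phi(\nu)\bigr).
\end{equation}

\begin{lem}\label{lem:mean}
Let $\Lambda_\xi(n)=\prod_{p\mid(n,\Pi)}(1+2\delta_p)$. For tame $\phi$ and $j=1,2$,
\[
\sum_{n\le6x}r(n)^j\phi(\omega(n))\Lambda_\xi(n)^2\ll x\,e^{C\Delta}\,\E\bigl(2^{(j-1)\nu}\phi(\nu)\bigr).
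\]
\end{lem}

\begin{proof}
We follow the proof of \cite[Theorem 01]{HT}. Let $M(n)$ be the summand and $X=6x$. For $p\nmid n$ we have $M(p^in)\le100(i+1)^2M(n)$. Since $\log X\le X/n+\sum_{p^i\|n}\log p^i$, Chebyshev's bound gives
\[
\sum_{n\le X}M(n)\ll\frac X{\log X}\sum_{n\le X}\frac{M(n)}n .
\]
Extend the last sum to all $n$ composed of primes up to $X$. The primes not dividing $\Pi_1$ contribute a bounded factor. What remains is $\phi[\prod_{p\mid\Pi_1}(1+a_pz)]$, with $a_p=2^j/p+O(\delta_p/p+p^{-2})$. The product is $\preceq\exp(z\sum a_p)$, and $\sum a_p\le2^{j-1}\lambda+C\Delta+O(1)$. Now apply \eqref{eq:tame} and $\log X\asymp e^\lambda$.
\end{proof}

For $K\ge1$ let $\psi=\widetilde u$, where $u$ is the indicator of $2^{\omega(n)}\le K$, and put
\[
b(n)=r(n)\psi(n).
\]

\begin{lem}\label{lem:psi}
Uniformly in $K\ge1$,
\[
\sum_{n\le6x}b(n)^2\ll x\,m(K),\qquad \sum_{n\le6x}|r(n)-b(n)|\ll x\,\frac{m(K)}K .
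\]
If $(\log_2K-2\lambda)/\sqrt{2\lambda}\to\beta\in[-\infty,\infty]$, where $\log_2$ is the logarithm to base $2$, then
\[
m(K)=(\Phi(\beta)+o(1))\log T,\qquad \av{b(n)^2}=(8\Phi(\beta)+o(1))\log T .
\]
\end{lem}

\begin{proof}
Put $\phi_1(k)=\min(1,K2^{-k})$ and $\phi_2(k)=\min(1,2^k/K)$. Then $u\le\phi_1(\omega)^{1/2}$ and $1-u\le\phi_2(\omega)$. Removing a prime multiplies either majorant by at most $2$, so \eqref{eq:fourier} gives
\[
|u_\xi|\le\phi_1(\omega)^{1/2}\Lambda_\xi,\qquad |1-u_\xi|\le\phi_2(\omega)\Lambda_\xi .
\]
The first two bounds follow from Lemma~\ref{lem:mean}, Minkowski's inequality and \eqref{eq:Delta}.

Let $\nu'$ be Poisson of mean $2\lambda$. Then $m(K)=e^\lambda\E\phi_1(\nu')$, and the formula for $m(K)$ follows from the central limit theorem. Treating the cases $u=0$ and $u=1$ separately, we also find $|u_\xi-u|^2\le(\phi_1\phi_2^2)(\omega)\Lambda_\xi^2$. As $\sum_k\phi_1(k)\phi_2(k)^2\ll1$ and $\Prob(\nu'=k)\ll\lambda^{-1/2}$, we obtain in the same way
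\begin{equation}\label{eq:psiu}
\sum_{n\le6x}r(n)^2(\psi(n)-u(n))^2\ll\lambda^{-1/2}x\log T .
\end{equation}

Let $\omega^*(n)$ count all primes $p\equiv1\bmod4$ dividing $n$. It differs from $\omega(n)$ by $O(1)$ for $n\le6x$. The series $\sum r(n)^2z^{\omega^*(n)}n^{-w}$ equals $(\zeta(w)L(w,\chi))^{2z}$ times an Euler product absolutely convergent in $\Re w>1/2$. The Selberg--Delange theorem \cite[Chapter II.5]{Ten} therefore gives, uniformly for $|z|=1$,
\[
\sum_{n\le X}r(n)^2z^{\omega^*(n)}=X(\log X)^{2z-1}\bigl(C_0(z)+O(1/\log X)\bigr),
\]
with $C_0$ continuous and $C_0(1)=4$. Take $z=\exp(i\xi/\sqrt{2\lambda})$ and apply L\'evy's continuity theorem. For $X\asymp x$ this yields
\[
\sum_{n\le X}r(n)^2u(n)=(8\Phi(\beta)+o(1))X\log T .
\]
The last assertion now follows from \eqref{eq:psiu} and \eqref{eq:ps}.
\end{proof}

\section{Moments of the smoothed sums}

For a periodic function $f$ on $\Z$, let $\E_0f$ be its mean, and let $\E_rf$ be the mean of $f(n_1^2+n_2^2)$ as $n_1,n_2$ run over a period. Under either expectation, residues to coprime moduli are independent. Tolev \cite{Tol} proved that
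\[
\sum_{\substack{n\le X\\ n\equiv c\ (k)}}r(n)=\pi X\,\E_r\I_{n\equiv c\ (k)}+O\bigl((k^{1/2}+X^{1/3})(c,k)^{1/2}\tau(k)^4\log^4X\bigr).
\]
We need only the consequence that, for intervals $J\subset[x/2,6x]$ and $k\le x^{3/5}$,
\begin{equation}\label{eq:tolev}
\sum_{n\in J,\ n\equiv c\ (k)}r(n)=\pi|J|\,\E_r\I_{n\equiv c\ (k)}+O\bigl((c,k)^{1/2}x^{1/3+o(1)}\bigr).
\end{equation}
For $(a,q)=1$, the evaluation of the quadratic Gauss sum gives
\[
\gamma(a/q):=\E_r\,e(an/q)=\begin{cases}\chi(q)/q&q\text{ odd},\\0&q\equiv2\bmod4,\\ (e(a/4)-e(-a/4))/q&4\mid q.\end{cases}
\]
So $\gamma_q:=|\gamma(a/q)|\le2/q$ does not depend on $a$, and the bound for Ramanujan sums shows that
\begin{equation}\label{eq:Aq}
A_q(c):=\sum_{\substack{a\bmod q\\(a,q)=1}}\gamma(a/q)e(-ac/q)\ll\frac{(c,q)}q .
\end{equation}
For odd $p$ we have
\begin{equation}\label{eq:local}
\E_r\I_{p\mid n+j}=\frac1p+\frac{\chi(p)c_p(j)}{p^2}.
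\end{equation}
In particular $g_p:=\E_r\I_{p\mid n}$ is $(2p-1)/p^2$ if $\chi(p)=1$, and $1/p^2$ if $\chi(p)=-1$.

\subsection{The variance}\label{sec:var}
In this subsection we also allow $K=\infty$, meaning $\psi=1$ and $b=r$. We write $\psi(n)=\sum_{d\mid n}w'_d$, where $d\mid\Pi_1$, $d\le D$ and $|w'_d|\le\tau(d)$.

\begin{lem}\label{lem:ap}
There are real numbers $\theta_q\ll\tau(q)^3$, all equal to $\pi$ if $K=\infty$, such that for intervals $J\subset[x/2,6x]$ and $k\le x^{0.55}$,
\[
\sum_{n\in J,\ n\equiv c\ (k)}b(n)=\frac{|J|}k\sum_{q\mid k}\theta_qA_q(c)+O\bigl((c,k)D^2x^{1/3+o(1)}\bigr).
\]
The estimates are uniform in $K$.
\end{lem}

\begin{proof}
For $d\mid\Pi_1$ and $(a,q)=1$, the Chinese remainder theorem and the values of $\gamma$ give
\[
\E_r\bigl(\I_{d\mid n}\,e(an/q)\bigr)=\gamma(a/q)\prod_{p\mid d}h_p,\qquad
h_p=\begin{cases}g_p&p\nmid q,\\2-1/p&p\,\|\,q,\\1&p^2\mid q.\end{cases}
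\]
Apply \eqref{eq:tolev} to the modulus $[k,d]$ for each $d$, and detect the class $c$ by additive characters. This gives the stated formula with
\[
\frac{\theta_q}\pi=\sum_dw'_d\prod_{p\mid d}h_p=\sum_{dd'=\Pi_1}\psi(d)\prod_{p\mid d}h_p\prod_{p\mid d'}(1-h_p).
\]
Since $0\le u\le1$, \eqref{eq:fourier} shows that $|u_\xi(d)|\le\prod_{p\mid d}(1+\delta_p)$. Hence
\[
|\theta_q|\le\pi\int|\widehat W|\prod_{p\mid\Pi_1}\bigl(|1-h_p|+(1+\delta_p)h_p\bigr)\dd\xi .
\]
Each factor is at most $7$ if $p\mid q$, and at most $1+2\delta_p/p$ otherwise. Now use \eqref{eq:Delta}.
\end{proof}

The next lemma is a weighted form of a theorem of Estermann \cite{Est}; compare \cite{McG}.

\begin{lem}\label{lem:shift}
For intervals $J\subset[x/2,5x]$ and $1\le j\le x^{1/100}$, with $Q=x^{1/6}$,
\[
\sum_{n\in J}b(n)b(n+j)=|J|\sum_{q\le Q}\theta_q^2\gamma_q^2\,c_q(j)+O(x^{0.89}).
\]
\end{lem}

\begin{proof}
Put $b_Q=\sum_{q\le Q}\theta_qA_q$. If $q\nmid k$ and $(a,q)=1$, the sum of $e(an/q)$ over a progression of difference $k$ is $O(q)$. So Lemma~\ref{lem:ap} and \eqref{eq:Aq} give, for subintervals $J'\subset J$ and $k\le x^{0.55}$,
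\begin{equation}\label{eq:discrep}
\sum_{n\in J',\ n\equiv c\ (k)}(b-b_Q)(n)\ll x^{o(1)}(c,k)\Bigl(\frac x{kQ}+D^2x^{1/3}\Bigr).
\end{equation}
Splitting the divisors in $r=4(1*\chi)$ at $\sqrt x$, we have for $n\le6x$
\[
\frac{r(n)}4=\sum_{v\le\sqrt x}\chi(v)\I_{v\mid n}+\sum_{v\le6\sqrt x}\I_{n>v\sqrt x}\bigl(\I_{n\equiv v\ (4v)}-\I_{n\equiv-v\ (4v)}\bigr).
\]
Expand $b(n+j)$ using this identity and the divisor sum for $\psi$. Each non-empty term restricts $n$ to an interval and to a class $c\bmod k$, where $v\mid k$, $k\le4vD$ and $c\equiv-j\bmod v$. Thus $(c,k)\le4Dj$. Summing \eqref{eq:discrep} over $v$ and $d$, we get
\[
\sum_{n\in J}(b-b_Q)(n)\,b(n+j)\ll jD^4x^{5/6+o(1)}\ll x^{0.89}.
\]
For $q\le Q$ and $(a,q)=1$, Lemma~\ref{lem:ap} also gives
\[
\sum_{n\in J}b(n+j)e(-an/q)=|J|\,\theta_q\overline{\gamma(a/q)}\,e(aj/q)+O(qD^2x^{1/3+o(1)}).
\]
Multiply by $\theta_q\gamma(a/q)$ and sum over $a$ and $q$. This shows that $\sum_Jb_Q(n)b(n+j)$ is the stated main term, up to $O(Q^2D^2x^{1/3+o(1)})$.
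\end{proof}

Define the smoothed remainder
\[
\widetilde F(n)=\sum_{1\le h\le\ell(n)}\bigl(b(n+h)-\theta_1\bigr).
\]

\begin{prop}\label{prop:var}
Let $4H\le x^{1/100}$. Uniformly in $K$,
\[
\av{\widetilde F^2/t}=(2+o(1))\,\rho\av{b(n)^2}+O\bigl(\rho(\log H)^{64}\bigr).
\]
If $K=\infty$ then $\widetilde F=F$ and the error term is $O(\rho\log H)$. If $1\le K\le T$ then
\begin{equation}\label{eq:split}
\av{\widetilde F^2}\ll H\bigl(m(K)+(\log H)^{64}\bigr),\qquad \av{|F-\widetilde F|}\ll\frac{Hm(K)}K .
\end{equation}
\end{prop}

\begin{proof}
On an interval $J$ where $\ell(n)=\ell$ is constant, Lemmas~\ref{lem:ap} and~\ref{lem:shift} give
\[
\sum_{n\in J}\bigl(\widetilde F(n)^2-\ell\,b(n)^2\bigr)=|J|\Bigl(-\ell\theta_1^2+\sum_{1<q\le Q}\theta_q^2\gamma_q^2V_q\Bigr)+O(\ell^2x^{0.89}),
\]
where
\[
V_q=\sum_{0<|j|<\ell}(\ell-|j|)c_q(j)=\sum_{\substack{a\bmod q\\(a,q)=1}}\Bigl(\Bigl|\sum_{h\le\ell}e(ah/q)\Bigr|^2-\ell\Bigr).
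\]
The first expression is $O(\ell^2\tau(q))$. For $q>1$ the second is $O(q\ell)$, because $\sum_{0<a<q}\min(\ell^2,\|a/q\|^{-2})\ll q\ell$. Using these bounds for $q>\ell^2$ and $q\le\ell^2$ respectively, the coefficient of $|J|$ is
\[
\ll\ell+\ell\sum_{q\le\ell^2}\theta_q^2/q .
\]
This is $O(H(\log H)^{64})$, and $O(H\log H)$ if $K=\infty$. There are $O(H)$ values of $\ell$, and $H^3x^{0.89}\ll x$. Since $\ell(n)/t\sim2\rho$, the asymptotic formula follows from \eqref{eq:ps}.

Both bounds in \eqref{eq:split} now follow from Lemma~\ref{lem:psi}. For the second, note that comparing the means of $r$ and $b$ over $[x,2x]$ gives $|\pi-\theta_1|\ll m(K)/K+x^{-1/2}\ll m(K)/K$.
\end{proof}

\subsection{The fourth moment of a test function}\label{sec:high}

\begin{prop}\label{prop:test}
For each finite $K\ge1$ there is a real function $G(n)$ such that, uniformly in $K$ and for large $T$,
\[
\av{FG}\gg Hm(K),\qquad \av{G^2}\ll Hm(K),\qquad \av{G^4}\ll H^2m(K)^2+HK^2m(K).
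\]
\end{prop}

For the construction we use a different function $u$. Let $\phi(k)=\min(2^k,K)$. Put $u(n)=\phi(\omega(n))$ if $(n,\Pi/\Pi_1)=1$, and $u(n)=0$ otherwise. Then $f=\widetilde u$ is a divisor sum over $d\le D$, with coefficients bounded by $\tau(d)^2$.

\begin{lem}\label{lem:f}
If $U$ is a large enough absolute constant, then
\[
\E_rf\gg m(K),\qquad \E_0f^2\ll m(K),\qquad \E_0f^4\ll K^2m(K),
\]
and for $j\ne0$,
\[
\E_0\,f(n)^2f(n+j)^2\ll m(K)^2\prod_{p\mid j}(1+C/p).
\]
\end{lem}

\begin{proof}
Let $v_p=1+\delta_p$ for $p\mid\Pi_1$ and $v_p=\delta_p$ for $p\mid\Pi/\Pi_1$, and put
\[
M_\xi(n)=\phi(\omega(n))\prod_{p\mid(n,\Pi)}v_p .
\]
Since $\phi$ is non-decreasing, $M_\xi$ bounds the sum of the absolute values of the terms of $u_\xi$ in \eqref{eq:fourier}. Separating the term $d'=1$, and using $|\zeta_d-1|\le\sum_{p\mid d}\delta_p$, we find
\begin{equation}\label{eq:major}
|u_\xi|\le M_\xi,\qquad |u_\xi-u|\le2(M_\xi-u).
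\end{equation}
By independence,
\[
\E_rM_\xi=\phi\Bigl[\prod_{p\mid\Pi_1}(1-g_p+g_pv_pz)\Bigr]\prod_{p\mid\Pi/\Pi_1}(1-g_p+g_pv_p),
\]
and $\E_ru$ is the case $\xi=0$. For $p\mid\Pi_1$ we have
\[
1-g_p+g_pv_pz\preceq(1-g_p+g_pz)(1+4\delta_pz/p),
\]
and each remaining factor is at most $(1-g_p)(1+\delta_p/p)$. So \eqref{eq:tame} gives $\E_rM_\xi\le e^{16\Delta}\E_ru$. By \eqref{eq:major} and \eqref{eq:Delta} we can fix $U$ so that $\E_rf\ge\frac12\E_ru$.

Put $a_p=g_p/(1-g_p)$ for $p\mid\Pi_1$. Then $\sum a_p=\lambda+O(1)$ and $\sum a_p^2\ll1$. The inequality $e^{az}\preceq(1+az)e^{a^2z^2}$ and \eqref{eq:tame} show that
\[
\E_ru=\prod_{p\mid\Pi}(1-g_p)\cdot\phi\Bigl[\prod_{p\mid\Pi_1}(1+a_pz)\Bigr]\gg e^{-\lambda}\phi[e^{\lambda z}]=m(K).
\]
This proves the first assertion.

For the upper bounds, $\phi^2$ is tame and $\phi(k)^2\le2^k\phi(k)$, so $\phi^2[e^{\lambda z/2}]\le e^\lambda m(K)$. Thus for $i=1,2$,
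\begin{align*}
\E_0M_\xi^{2i}&\le K^{2i-2}\,\phi^2\Bigl[\prod_{p\mid\Pi_1}\Bigl(1-\frac1p+\frac{v_p^{2i}z}p\Bigr)\Bigr]\prod_{p\mid\Pi/\Pi_1}\Bigl(1-\frac1p+\frac{v_p^{2i}}p\Bigr)\\
&\ll K^{2i-2}e^{C\Delta}e^{-\lambda}\phi^2[e^{\lambda z/2}]\le K^{2i-2}e^{C\Delta}m(K).
\end{align*}
Minkowski's inequality and \eqref{eq:Delta} give the bounds for $\E_0f^2$ and $\E_0f^4$.

For $\E_0M_\xi(n)^2M_\xi(n+j)^2$ we use two variables $z_1,z_2$, marking $\omega(n)$ and $\omega(n+j)$. They are set equal to $1$ in the factors with $p\nmid\Pi_1$. The factor at $p\nmid j$ is
\[
1-\frac2p+\frac{v_p^2}p(z_1+z_2)\preceq\Bigl(1-\frac1p\Bigr)^2\prod_{i=1}^2\Bigl(1+\frac{p\,v_p^2z_i}{(p-1)^2}\Bigr),
\]
and the factor at $p\mid j$ is
\[
1-\frac1p+\frac{v_p^4}pz_1z_2\preceq\Bigl(1-\frac1p\Bigr)^2\Bigl(1+\frac Cp(1+z_1z_2)\Bigr).
\]
Applying \eqref{eq:tame} in each variable gives
\[
\E_0M_\xi(n)^2M_\xi(n+j)^2\ll e^{C\Delta}m(K)^2\prod_{p\mid j}(1+C/p).
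\]
Finally, $f^2\ll\int|\widehat W|M_\xi^2\dd\xi$, and $M_\xi$ is non-decreasing in $|\xi|$. In the resulting double integral we replace both frequencies by the larger one and use \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $\mathcal P$ be the set of primes in $(x^{1/4-3\epsilon},x^{1/4-\epsilon}]$, so that $\sum_{\mathcal P}1/p\asymp1$. These primes exceed $y$, and they exceed $4H$ because $H\le x^{1/4-5\epsilon}$. Set
\[
g(n)=f(n)\sum_{p\in\mathcal P}\chi(p)\Bigl(\I_{p\mid n}-\frac1p\Bigr),\qquad G(n)=\sum_{1\le h\le H}g(n+h).
\]
Then $\E_0g=0$. Also $g$ is a combination of functions $\I_{k\mid n}$ with $k\le x^{1/4}$, whose coefficients have total absolute value at most $x^{1/4+o(1)}$. By \eqref{eq:tolev}, for $1\le h,h'\le4H$ and intervals $J\subset[x-1,4x]$,
\[
\sum_{n\in J}(r(n+h)-\pi)g(n+h')=\pi|J|\,\E_rg(n+h'-h)+O(x^{17/24+o(1)}).
\]
By independence and \eqref{eq:local},
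\[
\E_rg(n+j)=\E_rf(n+j)\sum_{p\in\mathcal P}\frac{c_p(j)}{p^2}.
\]
For $j=0$ this is $\gg m(K)$ by Lemma~\ref{lem:f}. For $0<|j|\le4H$ it is $O(x^{-1/4+3\epsilon+o(1)})$, since $c_p(j)=-1$ and $|\E_rf(n+j)|\le\sum_{d\le D}\tau(d)^3/d$. The condition $h\le\ell(n)$ restricts $n$ to an interval, and always holds if $h\le H$. So \eqref{eq:ps} gives
\[
\av{FG}=\pi\lfloor H\rfloor\,\E_rg+O\bigl(H^2x^{-1/4+3\epsilon+o(1)}\bigr)\gg Hm(K).
\]

Next, $G^2$ and $G^4$ are combinations of exponentials $e(an/q)$ with $q\le x$. Fix a Schwartz function $V\ge0$ with $V\ge1$ on $[0,4]$ and with $\widehat V$ supported in $(-1,1)$. By Poisson summation, for $i=1,2$,
\[
\av{G^{2i}}\ll\frac1x\sum_{n\in\Z}V(n/x)G(n)^{2i}=\widehat V(0)\,\E_0G^{2i}.
\]
Write $G=\sum_{p\in\mathcal P}G_p$ and condition on $n\bmod\Pi$. The $G_p$ are then independent with mean zero. At most one $h\le H$ has $p\mid n+h$, so the conditional expectation of $G_p^{2i}$ is $\ll p^{-1}\sum_{h\le H}f(n+h)^{2i}$. Therefore
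\[
\E_0G^2\ll H\,\E_0f^2,\qquad \E_0G^4\ll\E_0\Bigl(\sum_{h\le H}f(n+h)^2\Bigr)^2 .
\]
The required bounds follow from Lemma~\ref{lem:f}, since $\prod_{p\mid j}(1+C/p)$ has bounded mean over $j\le H$.
\end{proof}

\section{Unsmoothing}\label{sec:unsmooth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=S/\sigma$. Since $\sigma^2t\asymp H\log T$ and $H\to\infty$, \eqref{eq:disc} shows that $X-F/(\sigma\sqrt t)\to0$ in $L^2$. By \eqref{eq:tolev} with $k=1$ and \eqref{eq:ps}, we have $\av X\to0$.

To prove $\av{X^2}\to1$, we may assume that $\log H/\log T$ converges. If the limit is zero, Proposition~\ref{prop:var} with $K=\infty$ and Ramanujan's formula give $\av{F^2/t}\sim16\rho\log T\sim\sigma^2$. Otherwise $\rho\ge T^{-1+\delta}$ for some fixed $\delta>0$. In that range $\av{S^2}\sim\sigma^2$ is known: see \cite{BL2}, or \cite[\S3.1 and \S4]{HR} with smoothing parameter $M=T^{2-\delta}$. Thus the laws of $X$ are tight, and each limit law has mean zero and variance $v\le1$.

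Since $\kappa+1=2\log4$, the definition \eqref{eq:beta} is equivalent to
\begin{equation}\label{eq:level}
\log_2\sqrt{H\log T}=2\lambda+\beta_T\sqrt{2\lambda}.
\end{equation}

For the upper bound we may assume $\beta<\infty$, so that $H\le(\log T)^2$ for large $T$. Take $K=\lambda\sqrt{H\log T}$. By \eqref{eq:split},
\[
\av{|F-\widetilde F|}\ll\lambda^{-1}\sqrt{H\log T},
\]
so $X$ and $\widetilde F/(\sigma\sqrt t)$ have the same limit laws. By Proposition~\ref{prop:var}, Lemma~\ref{lem:psi} and \eqref{eq:level},
\[
\av{\widetilde F^2/t}=(16\Phi(\beta)+o(1))\,\rho\log T=(\Phi(\beta)+o(1))\,\sigma^2 .
\]
Fatou's lemma gives $v\le\Phi(\beta)$.

For the lower bound take $K=\sqrt{H\log T}$, so that $m(K)/\log T\to\Phi(\beta)$. With $G$ as in Proposition~\ref{prop:test}, put $Y=\sigma\sqrt t\,G/(H\log T)$. Then
\[
\liminf\av{XY}\gg\Phi(\beta),\qquad\limsup\av{Y^2}\ll\Phi(\beta),\qquad\av{Y^4}\ll1 .
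\]
Pass to a subsequence along which $(X,Y)$ converges in law to $(X_\infty,Y_\infty)$. By H\"older's inequality $XY$ is bounded in $L^{4/3}$, and hence is uniformly integrable. Therefore
\[
\Phi(\beta)^2\ll(\E X_\infty Y_\infty)^2\le v\,\E Y_\infty^2\ll v\,\Phi(\beta),
\]
which gives $v\gg\Phi(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Take $\eta=1/4$. Implied constants may now depend on $\alpha$ and on the exponent $p$.

Suppose that $\log_2K\sim\vartheta\lambda$ with $1<\vartheta<2$. The terms of the series $m(K)=\sum_k\min(2^k,K)\Prob(\nu=k)$ then decay geometrically on both sides of $k=\lfloor\log_2K\rfloor$. With Stirling's formula this gives
\begin{equation}\label{eq:mK}
m(K)\asymp K\,\Prob(\nu=\lfloor\log_2K\rfloor),\qquad \frac{K^2}{m(K)}=(\log T)^{1+\vartheta(\log(2\vartheta)-1)+o(1)} .
\end{equation}
The last exponent increases with $\vartheta$, and equals $\alpha$ at $\vartheta=2^{s-1}$. The function $K^2/m(K)$ is continuous and strictly increasing, so we may define $B$ by
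\[
B^2=H\,m(B).
\]
Then $\log_2B\sim2^{s-1}\lambda$, as asserted. In particular $B\ge m(B)\gg2^\lambda=(\log T)^{\log2}$. Put $X=\sqrt T\,S/B$. As $\log2>1/2$, \eqref{eq:disc} shows that $X-\sqrt{T/t}\,F/B\to0$ in $L^2$.

Let $1<p<s$. For every $R\ge1$,
\[
\min(2^\nu,RB)\le R^{2-p}\min\bigl(2^\nu,B^{2-p}2^{(p-1)\nu}\bigr).
\]
Since $2^{p-1}<2^{s-1}$, the same geometric decay shows that $m(RB)\ll R^{2-p}m(B)$. Apply \eqref{eq:split} with $K=RB\le T$, noting that $(\log H)^{64}\ll m(B)$. The inequalities of Chebyshev and Markov give
\[
\Prob(|F|>2RB)\ll\frac{H\,m(RB)}{(RB)^2}\ll R^{-p}.
\]
The same bound is trivial for $RB>T$, since $|F|\le T$. Hence $X$ is bounded in $L^p$ for every $p<s$. This proves tightness, and the finiteness of these moments in the limit.

Now fix $R\ge1$. For fixed $j$ and $k\sim2^{s-1}\lambda$ we have $\Prob(\nu=k+j)/\Prob(\nu=k)\to2^{-(s-1)j}$. So \eqref{eq:mK} gives $m(RB)\asymp R^{2-s}m(B)$ for $T$ large in terms of $R$, with constants independent of $R$. Take $G$ from Proposition~\ref{prop:test} with $K=RB$, and put $Y=\sqrt{t/T}\,G/B$. For large $T$,
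\[
\av{XY}\gg R^{2-s},\qquad\av{Y^2}\ll R^{2-s},\qquad\av{Y^4}\ll R^{4-s}.
\]
As $s\ge1/\log2>4/3$, H\"older's inequality shows that $XY$ is bounded in $L^{1+\delta}$ for some $\delta>0$, and so is uniformly integrable.

Let $X_\infty$ have a limit law of $X$, and pass to a joint limit $(X_\infty,Y_\infty)$. For $s<p\le2$ the conjugate exponent $p'$ lies in $[2,4]$, and interpolation gives $\E|Y_\infty|^{p'}\ll R^{p'-s}$. Therefore
\[
(\E|X_\infty|^p)^{1/p}\ge\frac{\E X_\infty Y_\infty}{(\E|Y_\infty|^{p'})^{1/p'}}\gg R^{1-s/p}.
\]
Letting $R\to\infty$ shows that $\E|X_\infty|^p=\infty$, and hence the same holds for all $p>s$.

In particular every limit law of $X$ is non-degenerate and is not Gaussian. If some centering and scaling of $S$ tended to a standard Gaussian along a sequence, tightness and the convergence of types theorem would produce a Gaussian limit law of $X$. This is a contradiction.
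\end{proof}

\end{document}
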